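\documentclass{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amsthm, amssymb, bm, booktabs}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\newcommand{\Rb}{\overline{R}}
\newcommand{\pb}{\overline{p}}
\newcommand{\Gb}{\overline{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fJ}{\mathfrak{J}}
\newcommand{\fP}{\mathfrak{P}}
\DeclareMathOperator{\area}{area}
\newenvironment{pf}[1]{\par\medskip\noindent\textbf{Proof of #1.}\;}{\qed\par\medskip}

\title{Robust $\phi$-Divergence MDPs at the Cost of Classical Value Iteration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Robust Markov decision processes (MDPs) protect a policy against errors in the transition kernel, at the price of a convex program in every Bellman update. For $s$-rectangular $\phi$-divergence ambiguity sets, the fastest known methods nest two searches inside each update and are tailored to individual divergences. We show that this overhead can be reduced to an absolute constant, for all $\phi$ at once. Given first-order access to the conjugate of $\phi$, a deterministic algorithm finds an $\epsilon$-optimal policy of a robust MDP with $S$ states, $A$ actions, discount factor $\lambda$ and values in $[0,\Rb]$ in time $\cO(S^2A\,(1-\lambda)^{-1}\log[\Rb/\epsilon])$, which is the bound of the non-robust value iteration. A single robust Bellman update takes time $\cO(S^2A\log[\Rb/\epsilon])$. For fixed $\lambda$ and polynomially small $\epsilon$, we prove that both bounds are optimal among deterministic algorithms that accept every $\phi$. For the variation distance and the $\chi^2$-distance, we compute the update exactly in linear time $\cO(S^2A)$.
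\end{abstract}

\section{Introduction}

The transition probabilities of a Markov decision process (MDP) are usually estimated from data, and a policy that is optimal for the estimate may perform poorly on the true system. A robust MDP (RMDP) therefore evaluates each policy under the worst transition kernel in an \emph{ambiguity set} \cite{I05,NG05,WKR13}. We consider $s$-rectangular sets, in which the actions of each state share a budget on their total $\phi$-divergence from the estimate. Examples include the Kullback-Leibler (KL) divergence, the Burg entropy, the variation distance and the $\chi^2$-distance.

A non-robust Bellman update takes time $\cO(S^2A)$, whereas a robust update solves a max-min problem in every state. The main theorem of Ho, Petrik and Wiesemann \cite[Theorem~1]{HPW22} reduces an $\epsilon$-accurate robust update to $\cO(\log[\Rb/\epsilon])$ simplex projections per state-action pair. Each projection is solved by a second search, to an accuracy that depends on $A$, $\epsilon$ and the budget $\kappa$. For the KL divergence, an update thus incurs two logarithmic factors in $1/\epsilon$, and the value iteration incurs three. The 2026 extension of that work \cite{HPW26} has the same structure, and we know of no better guarantees for the KL divergence or the Burg entropy.

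This paper determines how much of the overhead is necessary. Our results are as follows.
\begin{enumerate}
\item For \emph{every} $\phi$, a robust Bellman update takes time $\cO(S^2A\log[\Rb/\epsilon])$ (Theorem~\ref{thm:update}). We assume neither smoothness nor strict convexity, and the bound does not depend on $\phi$, $\kappa$ or the nominal probabilities.
\item For every $\phi$, the \emph{entire} RMDP is solved in time $\cO(S^2A\,(1-\lambda)^{-1}\log[\Rb/\epsilon])$ (Theorem~\ref{thm:vi}). Up to an absolute constant, this is the bound of the classical value iteration.
\item Deterministic algorithms that accept every $\phi$ need time $\Omega(S^2A\log[1/\epsilon])$ for either task once $\epsilon$ is polynomially small (Theorem~\ref{thm:lower}). If $\phi$ may vary across transitions, this holds for all $\epsilon$ below an absolute constant.
\item For the variation distance and the $\chi^2$-distance, the update can be computed exactly in time $\cO(S^2A)$ (Theorem~\ref{thm:exact}).
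\end{enumerate}

The first two results rest on a warm start. The dual of each projection problem has two variables. Instead of storing an approximate dual solution, we store a triangle that approximates the whole set of near-optimal dual solutions. If the data change by no more than the current accuracy, then the triangles of a state can be repaired, and the accuracy doubled, with a constant number of cutting planes per action on average. A truncated value iteration ensures that the data never change by more than this.

Section~\ref{sec:related} discusses earlier work, and Section~\ref{sec:prelim} fixes the setting. Section~\ref{sec:warm} develops the warm start, which Section~\ref{sec:vi} embeds in a value iteration. Section~\ref{sec:limits} presents the lower bound and the exact algorithms. All proofs are in the appendix.

\textbf{Notation.} The all-ones vector is $\mathbf{e}$, the probability simplex in $\mathbb{R}^n$ is $\Delta_n$, and $[t]_+=\max\{t,0\}$. Vector inequalities hold component-wise, and $\lVert\cdot\rVert_\infty$ is the largest absolute entry. Sums and differences of sets are Minkowski sums and differences, so that $X-Y=\{\bm{x}-\bm{y}:\bm{x}\in X,\ \bm{y}\in Y\}$. We write $\alpha(\bm{x})$ for the first coordinate of $\bm{x}=(\alpha,\zeta)\in\mathbb{R}^2$. All constants hidden in our $\cO(\cdot)$ bounds are absolute.

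\section{Related Work}\label{sec:related}

Iyengar \cite{I05} and Nilim and El Ghaoui \cite{NG05} give fast Bellman updates for $(s,a)$-rectangular ambiguity sets. Wiesemann, Kuhn and Rustem \cite{WKR13} solve $s$-rectangular RMDPs by conic programming. Tailored $s$-rectangular methods exist for the $1$-norm \cite{HPW18,HPW21}, where a search among breakpoints yields quasi-linear time, and for the $\infty$-norm \cite{BPH21}. The first-order scheme of \cite{GCK21} covers the KL divergence with a runtime that is polynomial in $1/\epsilon$.

The closest works are \cite{HPW22,HPW26}. We take from them the reduction to projection problems and the bivariate dual of these problems, which is an instance of $\phi$-divergence duality \cite{BT13}. Besides the bounds in Table~\ref{tab:summary}, \cite{HPW26} obtains updates in time $\cO(S^2A\log S\log[\Rb/\epsilon])$ and $\cO(S^3A\log[\Rb/\epsilon])$ for weighted $1$- and $2$-norms, respectively. Theorems~\ref{thm:update} and~\ref{thm:vi} cover both norms. For such piecewise linear or quadratic deviations, the individual projections can also be accelerated by classical linear-time methods \cite{Z84,MT93}, but this leaves the outer bisection in every update.

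A separate line of research solves RMDPs with polyhedral ambiguity sets exactly. Strongly polynomial bounds at a fixed discount factor are known for several $(s,a)$-rectangular sets \cite{A26,ZY26}. Suilen and P\'erez \cite{SP26} classify the complexity of the polytopic models, using a recent fixed-point algorithm whose runtime is polynomial in $\log[1/(1-\lambda)]$. These works do not aim at runtimes that are linear in $S^2A$.

We borrow several techniques. Our triangles are a planar version of the rounding of convex bodies by shallow cuts \cite{GLS88}. Dong et al.\ \cite{D22} maintain a separate approximation for each term of a decomposable convex function and thereby obtain a nearly linear number of oracle calls for a fixed objective. The truncation of the value iteration is due to Jin et al.\ \cite{J24}, who use it to reduce sampling variance, and the recovery of a policy from monotone iterates follows Sidford et al.\ \cite{S18}. Our lower bound uses a resisting oracle \cite{NY83,WS16}. Our exact algorithms combine the median search of \cite{B84} with the weighted medians of \cite{FJ82}. The main new ingredient is the warm start of Proposition~\ref{prop:warm}.

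\section{Preliminaries}\label{sec:prelim}

\paragraph{Robust MDPs}
We use the model of \cite{HPW22}. It has states $\mathcal{S}=\{1,\dots,S\}$, actions $\mathcal{A}=\{1,\dots,A\}$, rewards $r_{sas'}\ge0$ and a discount factor $\lambda\in(0,1)$. A policy $\bm{\pi}\in(\Delta_A)^S$ and a kernel $\bm{p}\in(\Delta_S)^{S\times A}$ generate an expected total discounted reward $v_s^{\bm{\pi},\bm{p}}$ from each initial state $s$. For an ambiguity set $\mathcal{P}$, the optimal robust values are
\[
v_s^\star=\max_{\bm{\pi}}\;\min_{\bm{p}\in\mathcal{P}}\;v_s^{\bm{\pi},\bm{p}}.
\]
They lie in $[0,\Rb]$, where $\Rb=(1-\lambda)^{-1}\max_{s,a,s'}r_{sas'}$ is assumed to be positive. A policy $\bm{\pi}$ is \emph{$\epsilon$-optimal} if $\bm{v}^{\bm{\pi},\bm{p}}\ge\bm{v}^\star-\epsilon\mathbf{e}$ for all $\bm{p}\in\mathcal{P}$.

\paragraph{Rectangular Ambiguity Sets}
Given a nominal kernel $\overline{\bm{p}}$ and a budget $\kappa>0$, we let $\mathcal{P}=\prod_s\mathcal{P}_s$ with
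\begin{equation}\label{eq:set}
\mathcal{P}_s=\Big\{\bm{p}_s\in(\Delta_S)^A\,:\,\sum_{a\in\mathcal{A}}d_{sa}(\bm{p}_{sa})\le\kappa\Big\},\qquad d_{sa}(\bm{p}_{sa})=\sum_{s'\in\mathcal{S}}d_{sas'}(p_{sas'}).
\end{equation}
We only assume that each $d_{sas'}:\mathbb{R}_+\to[0,\infty]$ is convex and lower semicontinuous with $d_{sas'}(\pb_{sas'})=0$. A $\phi$-divergence corresponds to $d_{sas'}(p)=\pb_{sas'}\,\phi(p/\pb_{sas'})$ for a closed convex function $\phi\ge0$ on $\mathbb{R}_+$ with $\phi(1)=0$. The form~\eqref{eq:set} also admits a different $\phi$ for every transition, zero nominal probabilities, weighted $q$-norms and interval constraints.

\paragraph{Model of Computation}
We access the deviations through their conjugates
\[
\psi_{sas'}(y)=\sup\{py-d_{sas'}(p)\,:\,p\ge0\},
\]
which are closed, convex and non-decreasing with $\psi_{sas'}(0)=0$. An \emph{oracle call} at $(s,a,s',y)$ returns $\psi_{sas'}(y)$ and a subgradient at $y$, or it reports that no subgradient exists. For a $\phi$-divergence and $\pb_{sas'}>0$ we have $\psi_{sas'}=\pb_{sas'}\phi^\star$, where $\phi^\star$ is the conjugate of $\phi$. It has a closed form for each of the four named divergences; for example, $\phi^\star(y)=\mathrm{e}^y-1$ for the KL divergence. As in the runtime estimates of \cite{HPW22}, real arithmetic operations, comparisons and evaluations of these univariate functions have unit cost.

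\begin{table}[t]
\centering\small
\begin{tabular}{l|ccc}
\toprule
Divergence & Update in \cite{HPW22} & Our update & Our solution of the RMDP\\
\midrule
Kullback-Leibler & $S^2A\,\mathsf{L}\log\frac{A\Rb^2\log(1/\min\{\overline{\bm{p}}\})}{\epsilon^2\kappa}$ & $S^2A\,\mathsf{L}$ & $S^2A\,\mathsf{L}/(1-\lambda)$\\[3pt]
Burg entropy & $S^2A\,\mathsf{L}\log\frac{A\Rb^2}{\epsilon^2\kappa}$ & $S^2A\,\mathsf{L}$ & $S^2A\,\mathsf{L}/(1-\lambda)$\\[3pt]
Variation, $\chi^2$ & $S^2A\,\mathsf{L}\log S$ & $S^2A$ (exact) & $S^2A\,\mathsf{L}/(1-\lambda)$\\[3pt]
Any set~\eqref{eq:set} & $SA\,\mathsf{L}$ projections & $S^2A\,\mathsf{L}$ & $S^2A\,\mathsf{L}/(1-\lambda)$\\
\bottomrule
\end{tabular}
\caption{Runtimes up to constants, with $\mathsf{L}=\log[\Rb/\epsilon]$. The first two rows quote the bounds from the proofs in \cite{HPW22}, which are slightly sharper than the stated ones. The last row quotes the reduction that \cite{HPW22} proves for $\phi$-divergences and \cite{HPW26} extends to other convex deviations. To solve the RMDP, \cite{HPW22} performs $\cO(\mathsf{L}/(1-\lambda))$ updates.}\label{tab:summary}
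\end{table}

\paragraph{Robust Value Iteration}
The robust Bellman operator $\fJ$ and its counterpart for a fixed policy are
\[
[\fJ^{\bm{\pi}}(\bm{v})]_s=\min_{\bm{p}_s\in\mathcal{P}_s}\sum_{a\in\mathcal{A}}\pi_{sa}\,\bm{p}_{sa}^\top(\bm{r}_{sa}+\lambda\bm{v}),\qquad[\fJ(\bm{v})]_s=\max_{\bm{\pi}_s\in\Delta_A}[\fJ^{\bm{\pi}}(\bm{v})]_s.
\]
Both are monotone, and adding $t\mathbf{e}$ to their argument adds $\lambda t\mathbf{e}$ to their value. They are thus $\lambda$-contractions, and $\bm{v}^\star$ is the fixed point of $\fJ$ \cite{WKR13}. A vector is computed \emph{to accuracy $\epsilon$} if the error is at most $\epsilon$ in the $\infty$-norm.

\section{Robust Bellman Updates via Warm-Started Projections}\label{sec:warm}

We fix a state $s$, drop it from all subscripts except in $\mathcal{P}_s$, and index successor states by $i$. For $\bm{v}\in[0,\Rb]^S$, the vectors $\bm{b}_a=\bm{r}_a+\lambda\bm{v}$ form a matrix $\bm{b}\in[0,\Rb]^{A\times S}$. Following \cite{HPW22}, we define the projection problems and their total value by
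\[
\fP_a(\bm{b}_a,\beta)=\inf\{d_a(\bm{p})\,:\,\bm{p}\in\Delta_S,\ \bm{b}_a^\top\bm{p}\le\beta\},\qquad F(\bm{b},\beta)=\sum_{a\in\mathcal{A}}\fP_a(\bm{b}_a,\beta),
\]
where $\inf\emptyset=\infty$. Since $\mathcal{P}_s$ is convex and compact, the minimax theorem shows that $[\fJ(\bm{v})]_s$ equals
\begin{equation}\label{eq:root}
J(\bm{b})\;:=\;\min_{\bm{p}\in\mathcal{P}_s}\max_{a\in\mathcal{A}}\bm{b}_a^\top\bm{p}_a\;=\;\min\{\beta\,:\,F(\bm{b},\beta)\le\kappa\}.
\end{equation}

The dual objective of the projection problem at $\bm{x}=(\alpha,\zeta)$ is \cite[Proposition~1]{HPW22}
\[
\Gb_a(\bm{x};\bm{b}_a,\beta)=\zeta-\alpha\beta-\sum_i\psi_{ai}(\zeta-\alpha b_{ai}).
\]
Its level sets can be unbounded. We therefore work with the closed concave function
\[
G_a(\bm{x};\bm{b}_a,\beta)=\begin{cases}\zeta-\alpha\beta-\max\big\{\sum_i\psi_{ai}(\zeta-\alpha b_{ai}),\,-\alpha\Rb\big\}&\text{if }\alpha\ge0\text{ and }\zeta\le\alpha\Rb,\\-\infty&\text{otherwise.}\end{cases}
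\]
The next result shows that this modification preserves duality, and that a change of $\bm{b}_a$ can be offset by the area-preserving shear $\Theta_\delta(\alpha,\zeta)=(\alpha,\zeta-\delta\alpha)$.

\begin{prop}\label{prop:dual}
Let $\bm{b}_a,\bm{b}'_a\in[0,\Rb]^S$, $\beta,\beta'\in\mathbb{R}$ and $\bm{x}=(\alpha,\zeta)$ with $\alpha\ge0$.
\begin{enumerate}
\item[(i)] $G_a(\bm{x};\bm{b}_a,\beta)\le\Gb_a(\bm{x};\bm{b}_a,\beta)\le d_a(\bm{p})+\alpha(\bm{b}_a^\top\bm{p}-\beta)$ for all $\bm{p}\in\Delta_S$.
\item[(ii)] $\sup G_a(\cdot\,;\bm{b}_a,\beta)=\fP_a(\bm{b}_a,\beta)$.
\item[(iii)] If $\lVert\bm{b}'_a-\bm{b}_a\rVert_\infty\le\delta$, then $G_a(\Theta_\delta\bm{x};\bm{b}'_a,\beta')\ge G_a(\bm{x};\bm{b}_a,\beta)-\alpha(\delta+|\beta'-\beta|)$.
\end{enumerate}
\end{prop}

We now describe the information that is carried from one update to the next. For a function $G$ on $\mathbb{R}^2$ with a finite supremum, let $\cL(G,\tau)=\{\bm{x}:G(\bm{x})\ge\sup G-\tau\}$. We write $G|_u$ for the function that equals $G$ where $\alpha\le u$ and $-\infty$ elsewhere.

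\begin{defn}
A \emph{$\tau$-enclosure} of $G$ is a pair $(Q,\bm{x})$ of a triangle and a point such that
\[
\cL(G,\tau)\subseteq Q\subseteq\{\bm{y}:\alpha(\bm{y})\le5\alpha(\bm{x})\},\qquad0<\area Q\le96^2\area\cL(G,\tau),\qquad G(\bm{x})\ge\sup G-24\tau.
\]
A \emph{checkpoint} for $(\bm{b},\delta)$, where $\delta>0$, consists of numbers $\beta$ and $\tau>0$ with
\begin{equation}\label{eq:checkpoint}
\delta\le\beta-J(\bm{b})\le4\delta\qquad\text{and}\qquad24A\tau\le\kappa-F(\bm{b},\beta)\le3456A\tau,
\end{equation}
together with a $\tau$-enclosure $(Q_a,\bm{x}_a)$ of $G_a(\cdot\,;\bm{b}_a,\beta)$ for every $a\in\mathcal{A}$.
\end{defn}

A checkpoint keeps $\beta$ slightly above the root $J(\bm{b})$, where the dual solutions are bounded, and it ties the tolerance $\tau$ to the unused budget. These two choices make our bounds independent of $\kappa$ and $\phi$.

Suppose that we hold a checkpoint for $(\bm{b},\delta)$ and receive new data $(\bm{b}',\delta')$. We set
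\[
\tau'=\frac{\kappa-\sum_aG_a(\bm{x}_a;\bm{b}_a,\beta)}{576A}\qquad\text{and}\qquad u_a^0=5\alpha(\bm{x}_a)+\frac{\tau}{\delta}.
\]
A \emph{probe} at a trial value $\beta'$ works with the functions $G'_a=G_a(\cdot\,;\bm{b}'_a,\beta')$. For each action, it sets $u_a=u_a^0$ and computes a $\tau'$-enclosure $(Q'_a,\bm{x}'_a)$ of $G'_a|_{u_a}$. Enclosures are always obtained by cutting down a sheared and enlarged copy of the old triangle $Q_a$; see Lemmas~\ref{lem:cut} and~\ref{lem:repair}. Among the points $\bm{x}'_a$ computed so far in the probe, let $\bm{z}_a$ be one that maximizes $G'_a(\bm{x})+\delta'\alpha(\bm{x})$. The probe repeats the following steps.
\begin{enumerate}
\item If $\sum_a[G'_a(\bm{z}_a)+\delta'\alpha(\bm{z}_a)]\ge\kappa$, stop with the outcome \emph{low} and the weights $\pi_a=\alpha(\bm{z}_a)/\sum_{a'}\alpha(\bm{z}_{a'})$.
\item Otherwise, if $5\alpha(\bm{x}'_a)<u_a$ for all $a$, stop with the outcome \emph{high}.
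\item Otherwise, pick an action with $5\alpha(\bm{x}'_a)\ge u_a$, double $u_a$ and recompute $(Q'_a,\bm{x}'_a)$.
\end{enumerate}
We probe $\beta_k=\beta+4\delta-k\delta'$ for $k=0,1,\dots$ until the first outcome \emph{low}. We then return $w=\beta_k-\delta'$ and the weights $\bm{\pi}$ of that probe. The new checkpoint consists of $\beta_{k-3}$, $\tau'$ and the final enclosures of the probe at $\beta_{k-3}$.

\begin{prop}\label{prop:warm}
Let $\bm{b},\bm{b}'\in[0,\Rb]^{A\times S}$.
\begin{enumerate}
\item[(i)] A checkpoint for $(\bm{b},\Rb)$ can be computed in time $\cO(SA)$.
\item[(ii)] Let $\lVert\bm{b}'-\bm{b}\rVert_\infty\le\delta$ and $\delta/2\le\delta'\le\delta$. Given a checkpoint for $(\bm{b},\delta)$, the above procedure takes time $\cO(SA)$ and returns a checkpoint for $(\bm{b}',\delta')$ as well as $w\in\mathbb{R}$ and $\bm{\pi}\in\Delta_A$ with
\[
J(\bm{b}')-3\delta'\;\le\;w\;\le\;\min_{\bm{p}\in\mathcal{P}_s}\sum_{a\in\mathcal{A}}\pi_a\,\bm{p}_a^\top\bm{b}'_a.
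\]
\end{enumerate}
\end{prop}

A single action may need many cuts, since its dual objective changes in proportion to its multiplier $\alpha$. The stopping rule in Step~1 bounds the sum of these multipliers, and this is why no factor $\log A$ arises. Halving $\delta$ repeatedly now yields our first main result.

\begin{thm}\label{thm:update}
For every ambiguity set of the form~\eqref{eq:set}, every $\bm{v}\in[0,\Rb]^S$ and every $\epsilon\in(0,\Rb/2]$, a vector $\bm{w}$ and a policy $\bm{\pi}$ with $\fJ(\bm{v})-\epsilon\mathbf{e}\le\bm{w}\le\fJ^{\bm{\pi}}(\bm{v})\le\fJ(\bm{v})$ can be computed deterministically in time $\cO(S^2A\log[\Rb/\epsilon])$.
\end{thm}

This is the bound that \cite[Theorem~1]{HPW22} would give if every projection could be solved exactly in time $\cO(S)$.

\section{Robust Value Iteration with Constant Overhead}\label{sec:vi}

Since Proposition~\ref{prop:warm} allows $\bm{b}$ to change, checkpoints can be reused across Bellman updates. The ordinary value iteration does not permit this directly: at distance $D$ from $\bm{v}^\star$ it needs an accuracy of order $(1-\lambda)D$, but it may take steps of order $D$. We therefore truncate the steps as in \cite{J24}. Let
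\[
D_t=\Big(1-\frac{1-\lambda}{4}\Big)^t\,\Rb,\qquad\delta_t=\frac{1-\lambda}{4}\,D_t,\qquad\bm{v}^0=\bm{0}.
\]
In iteration $t$, each state $s$ moves its checkpoint to the data $(\bm{r}_{sa}+\lambda\bm{v}^t)_a$ and the accuracy $\delta_t$, which produces $w_s^t$ and $\bm{\pi}_s^t$. We then set
\begin{equation}\label{eq:vi}
v_s^{t+1}=\max\big\{v_s^t,\;\min\{w_s^t,\,v_s^t+\delta_t\}\big\}.
\end{equation}
We also keep a policy $\bm{\pi}$, initially arbitrary, and we overwrite $\bm{\pi}_s$ with $\bm{\pi}_s^t$ whenever $v_s^{t+1}>v_s^t$.

\begin{thm}\label{thm:vi}
For every ambiguity set of the form~\eqref{eq:set} and every $\epsilon\in(0,\Rb/2]$, the iteration~\eqref{eq:vi} computes $\bm{v}^\star$ to accuracy $\epsilon$, together with an $\epsilon$-optimal policy, in total time
\[
\cO\Big(\frac{S^2A}{1-\lambda}\,\log\frac{\Rb}{\epsilon}\Big).
\]
\end{thm}

For the KL divergence, and with $\lambda$, $\Rb$, $\kappa$ and $\overline{\bm{p}}$ treated as constants, \cite{HPW22} reports the total time $\cO(S^2A\log A\log^3[1/\epsilon])$. Theorem~\ref{thm:vi} lowers this to $\cO(S^2A\log[1/\epsilon])$, which is less than the earlier bound for a single update.

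\section{Optimality of the Runtimes}\label{sec:limits}

An update within the iteration~\eqref{eq:vi} takes time $\cO(S^2A)$, and one may ask whether an isolated update can be equally fast. The answer is negative in general and positive for two common divergences.

\subsection{General $\phi$-Divergences}

We consider deterministic algorithms that know $\bm{r}$, $\overline{\bm{p}}$, $\kappa$ and $\lambda$ but learn about $\phi$ only through oracle calls. All other computation is free.

\begin{thm}\label{thm:lower}
There is an absolute constant $c>0$ such that for all $S\ge9$, $A\ge1$ and $\lambda\in(0,1)$, there are rewards in $[0,1]$, a kernel $\overline{\bm{p}}>\bm{0}$ and a budget $\kappa$ with the following property. If $0<\epsilon\le c\,(S^2A)^{-3}$ and a deterministic algorithm computes $\fJ(\bm{0})$ to accuracy $\epsilon$ for every $\phi$-divergence, then it makes at least $c\,S^2A\log[1/\epsilon]$ oracle calls for some $\phi$. The same holds for the computation of $\bm{v}^\star$. If each transition may have its own function $\phi_{sas'}$, then both statements hold for all $0<\epsilon\le c$.
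\end{thm}

For fixed $\lambda$ and in the stated ranges of $\epsilon$, the complexity of a single update and that of the entire RMDP are therefore both $\Theta(S^2A\log[1/\epsilon])$.

\subsection{Variation Distance and $\chi^2$-Distance}

For $\phi(t)=|t-1|$ and $\phi(t)=(t-1)^2$, the function $F(\bm{b},\cdot)$ is piecewise linear and piecewise quadratic, respectively. The piece that contains the root~\eqref{eq:root} can be found without sorting and without computing most of the breakpoints.

\begin{thm}\label{thm:exact}
For the variation distance and the $\chi^2$-distance, $\fJ(\bm{v})$ can be computed exactly and deterministically in time $\cO(S^2A)$. The $\chi^2$-distance requires at most one square root per state.
\end{thm}

This runtime is linear in the size of the input. It removes both logarithmic factors from Corollaries~3 and~4 of \cite{HPW22}.

\section{Conclusion}

An $s$-rectangular RMDP with any $\phi$-divergence can be solved within the time bound of the classical value iteration. For a fixed discount factor and high accuracy, no deterministic method that accepts every $\phi$ is asymptotically faster. Our guarantees count real arithmetic operations. Their constants are large, and we have not tested the algorithms numerically. The lower bound does not cover randomized algorithms or methods for one particular divergence, such as the KL divergence, and it does not concern the factor $(1-\lambda)^{-1}$.

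\appendix

\section{Proofs}

We use the minimax theorem in the following form \cite{S58}. Let $X$ and $Y$ be convex sets with $X$ compact, and let $f:X\times Y\to\mathbb{R}$ be concave and upper semicontinuous in its first argument and convex and lower semicontinuous in its second. Then $\max_X\inf_Yf=\inf_Y\max_Xf$.

\begin{pf}{Proposition~\ref{prop:dual}}
We omit the index $a$. The first inequality in (i) is immediate. The second follows by summing $\psi_i(\zeta-\alpha b_i)\ge p_i(\zeta-\alpha b_i)-d_i(p_i)$ over $i$.

In (ii), the inequality `$\le$' follows from (i). For the converse, let $g(\alpha)=\min\{d(\bm{p})+\alpha\bm{b}^\top\bm{p}:\bm{p}\in\Delta_S\}$ for $\alpha\ge0$. The function $\fP(\bm{b},\cdot)$ is convex and non-negative, and it vanishes for $\beta\ge\Rb$. It is lower semicontinuous because $d$ is lower semicontinuous and $\Delta_S$ is compact. It is therefore the supremum of its affine minorants, all of which have non-positive slopes. Since $\inf_{\beta'}\{\fP(\bm{b},\beta')+\alpha\beta'\}=g(\alpha)$, this means that
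\[
\fP(\bm{b},\beta)=\sup_{\alpha\ge0}\;\{g(\alpha)-\alpha\beta\}.
\]
Fix $\alpha\ge0$. The minimax theorem, applied to $\zeta\in[0,\alpha\Rb]$ and to the vectors $\bm{p}\ge\bm{0}$ with $d(\bm{p})<\infty$, gives
\[
\max_{\zeta\in[0,\alpha\Rb]}\Big\{\zeta-\sum_i\psi_i(\zeta-\alpha b_i)\Big\}=\inf_{\bm{p}\ge\bm{0}}\big\{d(\bm{p})+\alpha\bm{b}^\top\bm{p}+\alpha\Rb\,[1-\mathbf{e}^\top\bm{p}]_+\big\}.
\]
If $\mathbf{e}^\top\bm{p}>1$, we can reach $\Delta_S$ by lowering components $p_i>\pb_i$ towards $\pb_i$. If $\mathbf{e}^\top\bm{p}<1$, we can reach it by raising components $p_i<\pb_i$ towards $\pb_i$. Neither move increases the expression on the right, since $d_i$ is convex and minimal at $\pb_i$ and since $0\le b_i\le\Rb$. Both sides thus equal $g(\alpha)$. A maximizer $\zeta$ satisfies $\sum_i\psi_i(\zeta-\alpha b_i)=\zeta-g(\alpha)\ge-\alpha\Rb$, because $g(\alpha)\le\alpha\bm{b}^\top\overline{\bm{p}}\le\alpha\Rb$. Hence $G((\alpha,\zeta);\bm{b},\beta)=g(\alpha)-\alpha\beta$, which proves (ii).

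For (iii), note that the shear preserves the constraint $\zeta\le\alpha\Rb$ and that $\zeta-\delta\alpha-\alpha b'_i\le\zeta-\alpha b_i$. As each $\psi_i$ is non-decreasing, the maximum in the definition of $G$ does not increase. The remaining terms decrease by at most $\alpha(\delta+|\beta'-\beta|)$.
\end{pf}

The proof of Proposition~\ref{prop:warm} needs three lemmas. The first one concerns the unused budget $\sigma_{\bm{b}}(\gamma)=\kappa-F(\bm{b},J(\bm{b})+\gamma)$, where $\gamma\ge0$.

\begin{lem}\label{lem:slack}
Let $\bm{b},\bm{b}'\in[0,\Rb]^{A\times S}$ and $\gamma>0$.
\begin{enumerate}
\item[(i)] The function $\sigma_{\bm{b}}$ is non-decreasing, and $\sigma_{\bm{b}}(t\gamma)\le t\,\sigma_{\bm{b}}(\gamma)$ for all $t\ge1$.
\item[(ii)] If $F(\bm{b},\beta)\le\kappa+\sigma_{\bm{b}}(\gamma)$, then $\beta\ge J(\bm{b})-\gamma$.
\item[(iii)] If $\lVert\bm{b}'-\bm{b}\rVert_\infty\le\delta$, then $F(\bm{b}',\beta+\delta)\le F(\bm{b},\beta)$ for all $\beta$, and $|J(\bm{b}')-J(\bm{b})|\le\delta$.
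\end{enumerate}
\end{lem}

\begin{pf}{Lemma~\ref{lem:slack}}
Since $F(\bm{b},\cdot)$ is convex and non-increasing, $\sigma_{\bm{b}}$ is concave and non-decreasing. Together with $\sigma_{\bm{b}}(0)\ge0$, this gives (i). In (ii), convexity implies that $F(\bm{b},\cdot)\le\kappa$ at the midpoint of $\beta$ and $J(\bm{b})+\gamma$. By~\eqref{eq:root}, this midpoint is at least $J(\bm{b})$. Claim (iii) follows from $|(\bm{b}'_a-\bm{b}_a)^\top\bm{p}|\le\delta$ for $\bm{p}\in\Delta_S$.
\end{pf}

We will repeatedly use that a concave function $G$ with a maximizer $\bm{x}^\star$ satisfies
\begin{equation}\label{eq:dilate}
\cL(G,\rho\tau)\subseteq\rho\,\cL(G,\tau)-(\rho-1)\bm{x}^\star,\quad\text{and hence}\quad\area\cL(G,\rho\tau)\le\rho^2\area\cL(G,\tau),
\end{equation}
for all $\rho\ge1$. Indeed, if $\bm{y}\in\cL(G,\rho\tau)$, then $\bm{x}^\star+(\bm{y}-\bm{x}^\star)/\rho\in\cL(G,\tau)$. All functions below are closed, so they have a maximizer whenever $\cL(G,\tau)$ is bounded for some $\tau>0$.

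\begin{lem}\label{lem:cut}
Let $G=G_a(\cdot\,;\bm{b}_a,\beta)|_u$ with $0<u\le\infty$ have a finite supremum, let $\tau>0$, and let $\cL=\cL(G,\tau)$ have positive area. Given a convex polygon $P_0\supseteq\cL$ with at most six vertices, a $\tau$-enclosure of $G$ can be computed in time $\cO\big(S\,(1+\log[\area P_0/\area\cL])^4\big)$.
\end{lem}

\begin{pf}{Lemma~\ref{lem:cut}}
At any point $\bm{x}=(\alpha,\zeta)$ we can compute in time $\cO(S)$ either $G(\bm{x})$ and a supergradient $\bm{g}$, or a \emph{separator}, that is, a vector $\bm{g}\ne\bm{0}$ with $\bm{g}^\top(\bm{y}-\bm{x})\ge0$ whenever $G(\bm{y})>-\infty$. If $\bm{x}$ violates $0\le\alpha\le u$ or $\zeta\le\alpha\Rb$, then the violated constraint provides a separator. If some $\psi_{ai}$ has no subgradient at $\zeta-\alpha b_{ai}$, then this number is not interior to the domain of $\psi_{ai}$, which is an interval containing $(-\infty,0]$. In that case $(b_{ai},-1)$ is a separator. Otherwise, the $S$ oracle answers yield the value and a supergradient.

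We maintain a convex polygon $P\supseteq\cL$, starting with $P_0$. In each round, let $T$ be a triangle of largest area spanned by vertices $\bm{t}_1,\bm{t}_2,\bm{t}_3$ of $P$, let $\bm{c}$ be its centroid, and let $Q=3\bm{c}-2T$. The triangle $Q$ consists of the points whose barycentric coordinates with respect to $T$ are all at most $1$. Every vertex of $P$ has this property, since it could otherwise replace a vertex of $T$ and increase the area. Thus $T\subseteq P\subseteq Q$, and $\area Q=4\area T$.

We evaluate $G$ at the points $\bm{x}_j=(\bm{c}+\bm{t}_j)/2$, $j=1,2,3$. Let $\bm{g}_j$ be the returned vector, and let $W_j$ be the length of the interval $\{\bm{g}_j^\top\bm{y}:\bm{y}\in T\}$. We \emph{accept} $\bm{x}_j$ if $\bm{g}_j$ was returned as a supergradient and $W_j\le12\tau$.

Suppose that some $\bm{x}_j$ is not accepted. Then $W_j>0$, and all $\bm{y}\in\cL$ satisfy
\begin{equation}\label{eq:cut}
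\bm{g}_j^\top(\bm{y}-\bm{x}_j)\ge-W_j/12.
\end{equation}
This is clear for a separator. For a supergradient, the left-hand side is at least $G(\bm{y})-G(\bm{x}_j)\ge-\tau$. We intersect $P$ with the halfplane~\eqref{eq:cut} and start a new round. All barycentric coordinates of $\bm{x}_j$ are at least $1/6$, so $\bm{g}_j^\top\bm{x}_j$ exceeds the minimum of $\bm{g}_j^\top\bm{y}$ over $T$ by at least $W_j/6$. The cut thus removes the interior of the copy of $T$ that is scaled by $1/12$ about a minimizing vertex. This copy has area at least $\area P/576$.

Suppose instead that all three points are accepted. As $Q$ contains $\bm{x}_j$ and a maximizer of $G$, we have $\sup G\le G(\bm{x}_j)+2W_j\le G(\bm{x}_j)+24\tau$. The triangle spanned by the points $\bm{x}_j$, whose area is $\area Q/16$, therefore lies in $\cL(G,24\tau)$. By~\eqref{eq:dilate}, $\area Q\le96^2\area\cL$. Let $\bm{x}$ be the point $\bm{x}_j$ with the largest first coordinate. The vertices of $Q$ are $5\bm{c}-4\bm{x}_j$, and their first coordinates are at most $5\alpha(\bm{x})$ because $\alpha(\bm{c})\le\alpha(\bm{x})$ and $\alpha(\bm{x}_j)\ge0$. Hence $(Q,\bm{x})$ is a $\tau$-enclosure, and we stop.

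There are $n=\cO(1+\log[\area P_0/\area\cL])$ rounds. Each cut adds at most one vertex, so a round takes time $\cO(S+n^3)$.
\end{pf}

From now until the end of the proof of Proposition~\ref{prop:warm}(ii), we adopt the assumptions of that statement. We abbreviate $J=J(\bm{b})$, $J'=J(\bm{b}')$, $G_a=G_a(\cdot\,;\bm{b}_a,\beta)$ and $\sigma=\kappa-F(\bm{b},\beta)$. By Proposition~\ref{prop:dual}(ii), we have $F(\bm{b},\beta)-24A\tau\le\sum_aG_a(\bm{x}_a)\le F(\bm{b},\beta)$. With~\eqref{eq:checkpoint}, this gives
\begin{equation}\label{eq:tau}
\sigma\le576A\tau'\le2\sigma\qquad\text{and}\qquad\tau/24\le\tau'\le12\tau.
\end{equation}

\begin{lem}\label{lem:repair}
Let $|\beta'-\beta|\le7\delta$, $G'_a=G_a(\cdot\,;\bm{b}'_a,\beta')$ and $u_a^0\le u<\infty$. Then $|\sup G'_a|_u-\sup G_a|\le8\delta u$, and a $\tau'$-enclosure of $G'_a|_u$ can be computed in time $\cO(S\,\delta u/\tau)$.
\end{lem}

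\begin{pf}{Lemma~\ref{lem:repair}}
Write $H=G_a|_u$, $H'=G'_a|_u$ and $\eta=8\delta u$. Since $\cL(G_a,\tau)\subseteq Q_a\subseteq\{\alpha\le u\}$, we have $\sup H=\sup G_a$ and $\cL(H,\tau)=\cL(G_a,\tau)$. Proposition~\ref{prop:dual}(iii), applied in both directions, gives $H'\circ\Theta_\delta\ge H-\eta$ and $H\circ\Theta_\delta\ge H'-\eta$. Hence $|\sup H'-\sup H|\le\eta$, as well as
\[
\Theta_\delta\,\cL(H',\tau')\subseteq\cL(H,\tau'+2\eta)\qquad\text{and}\qquad\Theta_\delta\,\cL(H,\tau)\subseteq\cL(H',\tau+2\eta).
\]
Let $\rho=(\tau+\tau'+2\eta)/\min\{\tau,\tau'\}$. By~\eqref{eq:tau} and $\delta u\ge\tau$, we have $1\le\rho=\cO(\delta u/\tau)$. The first inclusion and~\eqref{eq:dilate} show that
\[
\cL(H',\tau')\subseteq P_0:=\Theta_\delta^{-1}\big(\rho Q_a-(\rho-1)Q_a\big).
\]
The polygon $P_0$ has at most six vertices and can be computed in constant time. As $-Q_a$ lies in a translate of $2Q_a$, we have $\area P_0\le9\rho^2\area Q_a$. The second inclusion and~\eqref{eq:dilate} show that
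\[
0<\area Q_a\le96^2\area\cL(H,\tau)\le96^2\rho^2\area\cL(H',\tau').
\]
Lemma~\ref{lem:cut} thus applies with an area ratio of $\cO(\rho^4)$, and it takes time $\cO(S(1+\log\rho)^4)=\cO(S\rho)$.
\end{pf}

\begin{pf}{Proposition~\ref{prop:warm}}
We prove (ii) in four steps and then turn to (i).

\emph{Step 1: the new tolerance.} We have $\beta+\delta\le J+5\delta\le J'+12\delta'$ and $F(\bm{b}',\beta+\delta)\le\kappa-\sigma$. Lemma~\ref{lem:slack} therefore gives $\sigma\le\sigma_{\bm{b}'}(12\delta')\le12\sigma_{\bm{b}'}(\delta')$. Likewise, $J'+4\delta'+\delta\le J+6\delta$ gives $\sigma_{\bm{b}'}(4\delta')\le\sigma_{\bm{b}}(6\delta)\le6\sigma_{\bm{b}}(\delta)\le6\sigma$. In view of~\eqref{eq:tau}, we obtain
\begin{equation}\label{eq:newslack}
24A\tau'\le\sigma_{\bm{b}'}(\delta')\le\sigma_{\bm{b}'}(4\delta')\le3456A\tau'.
\end{equation}

\emph{Step 2: a probe with $|\beta'-\beta|\le7\delta$ takes time $\cO(SA)$.} Let $U^0=\sum_au_a^0$ and $U=\sum_au_a$. Since $\beta-\delta\ge J$, Proposition~\ref{prop:dual}(ii) gives
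\[
\kappa\ge F(\bm{b},\beta-\delta)\ge\sum_a[G_a(\bm{x}_a)+\delta\alpha(\bm{x}_a)].
\]
Thus $\delta\sum_a\alpha(\bm{x}_a)\le576A\tau'$, and so $\delta U^0=\cO(A\tau)$. We claim that throughout the probe,
\[
G'_a(\bm{z}_a)+\delta'\alpha(\bm{z}_a)\;\ge\;\sup G_a-8\delta u_a^0-24\tau'+\delta'(u_a-u_a^0)/10.
\]
Every computed point $\bm{x}'_a$ has $\alpha(\bm{x}'_a)\ge0$ and, by Lemma~\ref{lem:repair}, a value of at least $\sup G'_a|_{u_a^0}-24\tau'\ge\sup G_a-8\delta u_a^0-24\tau'$. This proves the claim if $u_a=u_a^0$. Otherwise, the point that caused the last doubling of $u_a$ has a first coordinate of at least $u_a/10$, and the claim follows as well.

A doubling occurs only after the first test of the probe has failed. Summing the claim over $a$ shows that at any such moment
\[
\delta'(U-U^0)/10<\sigma+8\delta U^0+24A\tau'=\cO(A\tau).
\]
A doubling at most doubles $U$, and $\delta\le2\delta'$. Hence $\delta U=\cO(A\tau)$ at all times, and in particular the probe terminates. The runtime bounds of Lemma~\ref{lem:repair} for action $a$ form a geometric series with sum $\cO(S\delta u_a/\tau)$, where $u_a$ is the final value. The total is $\cO(S\delta U/\tau)=\cO(SA)$. The tests add constant time per enclosure if we maintain the sum in the first test and a list of the actions that violate the second.

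\emph{Step 3: the outcome of such a probe.} Suppose that the outcome is \emph{low}. Proposition~\ref{prop:dual}(i) shows that every $\bm{p}\in\mathcal{P}_s$ satisfies
\[
\kappa\le\sum_ad_a(\bm{p}_a)+\sum_a\alpha(\bm{z}_a)\,(\bm{p}_a^\top\bm{b}'_a-\beta'+\delta').
\]
For the nominal probabilities, this implies $\sum_a\alpha(\bm{z}_a)>0$ because $\kappa>0$. The weights $\bm{\pi}$ are thus well-defined. Since $\sum_ad_a(\bm{p}_a)\le\kappa$ on $\mathcal{P}_s$, we conclude that
\begin{equation}\label{eq:low}
\beta'-\delta'\le\min_{\bm{p}\in\mathcal{P}_s}\sum_a\pi_a\,\bm{p}_a^\top\bm{b}'_a\le J'.
\end{equation}

Suppose that the outcome is \emph{high}. Then $\cL(G'_a|_{u_a},\tau')\subseteq\{\alpha<u_a\}$ for all $a$. No point $\bm{y}$ with $\alpha(\bm{y})>u_a$ satisfies $G'_a(\bm{y})\ge\sup G'_a|_{u_a}-\tau'$. Otherwise, by concavity, the segment from $\bm{y}$ to a maximizer of $G'_a|_{u_a}$ would meet $\cL(G'_a|_{u_a},\tau')$ on the line $\alpha=u_a$. The functions $G'_a$ and $G'_a|_{u_a}$ thus have the same supremum and the same $\tau'$-level set, and $(Q'_a,\bm{x}'_a)$ is a $\tau'$-enclosure of $G'_a$ itself. As the first test has failed, \eqref{eq:newslack} gives
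\[
F(\bm{b}',\beta')\le\sum_aG'_a(\bm{x}'_a)+24A\tau'<\kappa+\sigma_{\bm{b}'}(\delta').
\]
Lemma~\ref{lem:slack}(ii) now yields
\begin{equation}\label{eq:high}
\beta'\ge J'-\delta'.
\end{equation}

\emph{Step 4: the sequence of probes.} The first probe is at $\beta_0=\beta+4\delta$. If the probe at $\beta_{k-1}$ is \emph{high}, then~\eqref{eq:high} gives $\beta_k\ge J'-2\delta'\ge J-3\delta\ge\beta-7\delta$. By induction, Steps~2 and~3 apply to all probes, and there are at most $23$ of them. Let $k$ be the index of the first \emph{low} probe. We have $\beta_k\le J'+\delta'$ by~\eqref{eq:low}, whereas $\beta_0\ge J+5\delta\ge J'+4\delta'$. Hence $k\ge3$, and
\[
J'-2\delta'\le\beta_k\le J'+\delta'.
\]
Together with~\eqref{eq:low}, this proves the claim about $w=\beta_k-\delta'$ and $\bm{\pi}$. It also shows that $\delta'\le\beta_{k-3}-J'\le4\delta'$, so~\eqref{eq:newslack} implies the second condition in~\eqref{eq:checkpoint} for $\beta_{k-3}$ and $\tau'$. The probe at $\beta_{k-3}$ was \emph{high} and has therefore produced the required enclosures. This proves (ii).

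For (i), set $\beta=2\Rb$ and $\tau=\kappa/(24A)$. Then~\eqref{eq:checkpoint} holds with $\delta=\Rb$, since $J(\bm{b})\in[0,\Rb]$ and $F(\bm{b},\beta)=0$. Each function $G=G_a(\cdot\,;\bm{b}_a,\beta)$ has supremum $0$. On its domain we have $\zeta\le\alpha\Rb$ and $G\le\zeta$ by definition, and $G\le-\alpha\Rb$ by Proposition~\ref{prop:dual}(i) with $\bm{p}=\overline{\bm{p}}_a$. Hence $\cL(G,\tau)\subseteq P_0=[0,\tau/\Rb]\times[-\tau,\tau]$. If $\alpha\ge0\ge\zeta$, then $\psi_{ai}(\zeta-\alpha b_{ai})\le0$ for all $i$, and so $G\ge\zeta-2\alpha\Rb$. Thus $\cL(G,\tau)$ contains a triangle of area $\tau^2/(4\Rb)=\area P_0/8$. Lemma~\ref{lem:cut} provides each enclosure in time $\cO(S)$.
\end{pf}

\begin{pf}{Theorem~\ref{thm:update}}
In each state, compute a checkpoint for $(\bm{b},\Rb)$ and apply Proposition~\ref{prop:warm}(ii) with $\bm{b}'=\bm{b}$ and $\delta'=\delta/2$ a total of $\lceil\log_2(3\Rb/\epsilon)\rceil$ times. The last application has $3\delta'\le\epsilon$, and its output provides $w_s$ and $\bm{\pi}_s$. Each application takes time $\cO(SA)$, and there are $S$ states.
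\end{pf}

\begin{pf}{Theorem~\ref{thm:vi}}
We show by induction that $\bm{v}^t\ge\bm{0}$ and
\begin{equation}\label{eq:inv}
\bm{v}^\star-D_t\mathbf{e}\le\bm{v}^t\le\bm{v}^\star.
\end{equation}
This is clear for $t=0$. If it holds up to $t$, then the data of iterations $0,\dots,t$ lie in $[0,\Rb]$. In iteration $0$, each state reaches the accuracy $\delta_0$ from the initial accuracy $\Rb$ through $\lceil\log_2(4/(1-\lambda))\rceil$ applications of Proposition~\ref{prop:warm}(ii). In iteration $t\ge1$, one application suffices, because $\lVert\bm{v}^t-\bm{v}^{t-1}\rVert_\infty\le\delta_{t-1}$ and $\frac34\delta_{t-1}\le\delta_t\le\delta_{t-1}$. In either case,
\[
\fJ(\bm{v}^t)-3\delta_t\mathbf{e}\le\bm{w}^t\le\fJ^{\bm{\pi}^t}(\bm{v}^t)\le\fJ(\bm{v}^\star)=\bm{v}^\star.
\]
This gives $\bm{0}\le\bm{v}^t\le\bm{v}^{t+1}\le\bm{v}^\star$. Moreover, $\fJ(\bm{v}^t)\ge\bm{v}^\star-\lambda D_t\mathbf{e}$ and $\lambda D_t+3\delta_t=D_t-\delta_t=D_{t+1}$. Both $\bm{w}^t$ and $\bm{v}^t+\delta_t\mathbf{e}$ are therefore at least $\bm{v}^\star-D_{t+1}\mathbf{e}$, which proves~\eqref{eq:inv} for $t+1$.

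After $N=\lceil4(1-\lambda)^{-1}\log(\Rb/\epsilon)\rceil$ iterations we have $D_N\le\epsilon$. The total time is $\cO(S^2A\,(N+\log[4/(1-\lambda)]))=\cO(S^2AN)$.

It remains to verify the final policy $\bm{\pi}$. If the value of state $s$ increased for the last time in iteration $t$, then $\bm{\pi}_s=\bm{\pi}_s^t$, and $\bm{v}^t\le\bm{v}^N$ implies that
\[
v_s^N\le w_s^t\le[\fJ^{\bm{\pi}}(\bm{v}^t)]_s\le[\fJ^{\bm{\pi}}(\bm{v}^N)]_s.
\]
If it never increased, then $v_s^N=0\le[\fJ^{\bm{\pi}}(\bm{v}^N)]_s$. Hence $\bm{v}^N\le\fJ^{\bm{\pi}}(\bm{v}^N)$. For any $\bm{p}\in\mathcal{P}$, the non-robust evaluation operator of $(\bm{\pi},\bm{p})$ is a monotone contraction that dominates $\fJ^{\bm{\pi}}$. Iterating it from $\bm{v}^N$ shows that $\bm{v}^{\bm{\pi},\bm{p}}\ge\bm{v}^N\ge\bm{v}^\star-\epsilon\mathbf{e}$.
\end{pf}

\begin{pf}{Theorem~\ref{thm:lower}}
An adversary constructs $\phi^\star$ while answering the oracle calls. It repeatedly moves the dual solution of each state-action pair away from the queried points, without changing the optimal value. We treat the case of a common $\phi$ and that of separate functions $\phi_{sas'}$ together. In the latter case, $\phi^\star$ denotes the conjugate that belongs to the transition under consideration, and a query counts only for its own transition.

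\emph{Step 1: the instance.} Let $m=4\lfloor(S-1)/8\rfloor$, so that $S/4\le m<S/2$. We call each $(s,a)$ a \emph{block}. In every block, we group $2m$ successor states into $m$ pairs and call the others \emph{neutral}. Each pair has an offset $o\in(1/4,1/2)$, and its members have the rewards $1/2-o$ and $1/2+o$. Neutral successors have the reward $1/2$. For a common $\phi$, we set $\omega_0=1/(8SAm)$ and assign the distinct offsets $1/4+(2j-1)\omega_0$, $j=1,\dots,SAm$. For separate functions, we set $\omega_0=1/8$ and use the offset $3/8$ throughout.

In each block, choose $q\in[1/8,1/2]$ so that $q$ times the mean of the squared offsets is $1/32$. Every paired successor has nominal probability $q/(2m)$, and the neutral ones share the rest equally. The rewards $b_i$ of a block thus satisfy
\begin{equation}\label{eq:moments}
\sum_i\pb_i\,b_i=1/2\qquad\text{and}\qquad\sum_i\pb_i\,(b_i-1/2)^2=1/32.
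\end{equation}
Let $\kappa=A/64$ and $\beta^\circ=15/32$. The dual objective of a block at $\beta^\circ$ is
\[
\Gb(\alpha,\zeta)=\zeta-\alpha\beta^\circ-\sum_i\pb_i\,\phi^\star(\zeta-\alpha b_i).
\]

\emph{Step 2: the invariants.} Initially, $\phi^\star(y)=y+y^2/2$ for $y\ge-1$ and $\phi^\star(y)=-1/2$ for $y<-1$. For each block, the adversary keeps two numbers $\zeta$ and $\omega$, initially $1/2$ and $\omega_0$. The \emph{window} of a paired successor $i$ is the open interval with center $c_i=\zeta-b_i$ and radius $\omega$. The initial windows lie in $\{1/4<|y|<1/2\}$, and they are disjoint in the case of a common $\phi$. Windows will only shrink, so $|\zeta-1/2|\le1/8$ at all times. The adversary maintains the following properties.
\begin{enumerate}
\item[(a)] The function $\phi^\star$ is unchanged outside the initial windows. It is smooth on $(-1,\infty)$, where its second derivative is at least $1/2$. On all current windows, the second derivative equals $1$.
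\item[(b)] In each block, $\nabla\Gb(1,\zeta)=\bm{0}$ and $\Gb(1,\zeta)=1/64$.
\item[(c)] In each block, the current windows contain at most $m/2$ past queries in total.
\end{enumerate}
At the start, (a) and (c) are clear, and (b) follows from~\eqref{eq:moments}.

Under (a), $\phi^\star$ is convex, non-decreasing, bounded below and superlinear at $+\infty$, with value $0$ and slope $1$ at the origin. It is therefore the conjugate of a closed convex function $\phi:\mathbb{R}_+\to\mathbb{R}_+$ with $\phi(1)=0$. Under (b), the concave function $\Gb$ has maximum $1/64$. Proposition~\ref{prop:dual} then gives $F(\bm{b},\beta^\circ)\le\kappa$ and $F(\bm{b},\beta)\ge\kappa+A(\beta^\circ-\beta)$ for all $\beta$ in every state. Consequently,
\begin{equation}\label{eq:values}
\fJ(\bm{0})=\beta^\circ\mathbf{e}\qquad\text{and}\qquad\bm{v}^\star=(1-\lambda)^{-1}\beta^\circ\mathbf{e}.
\end{equation}
Call a paired successor \emph{free} if neither its window nor that of its partner contains a past query. By (c), the free successors of a block have a total nominal probability $\mu\ge q/2\ge1/16$. Their average reward is $1/2$.

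\emph{Step 3: the adversary.} Fix a smooth function $\chi:\mathbb{R}\to[0,1]$ that equals $1$ on $[-1/2,1/2]$ and has compact support in $(-1,1)$. Let $M\ge1$ bound $|\chi'|$ and $|\chi''|$, and set $\theta=1/(100M)$. Each call is answered with the current $\phi^\star$. As soon as the windows of a block contain $m/2$ queries, the adversary \emph{refines} that block. It replaces $(\zeta,\omega)$ with $(\zeta+h,\theta\omega)$, where $h=\pm\theta\omega$. The two signs lead to disjoint subintervals of the old windows, and it picks a sign for which the new windows contain at most $m/4$ queries. For every successor $i$ that was free before the refinement, it adds to $\phi^\star$ the function
\[
e_i(y)=-\chi\Big(\frac{y-c_i}{\omega}\Big)\cdot\frac{h\,(y-c_i-h/2)}{\mu},
\]
where $c_i$, $\omega$ and $\mu$ are the old values. The support of $e_i$ contains no past query, so all earlier answers remain valid.

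We have $|e_i''|\le16\theta M(3+\theta/2)\le1/2$, and $e_i$ is affine on the new window. This preserves (a). To verify (b), note that before the addition, $\phi^\star$ has second derivative $1$ between $\zeta-b_i$ and $\zeta+h-b_i$ for all successors of the block, including the neutral ones. At the point $(1,\zeta+h)$, the old function $\Gb$ thus satisfies
\[
\Gb=1/64-h^2/2,\qquad\partial_\zeta\Gb=-h,\qquad\partial_\alpha\Gb=h\sum_i\pb_ib_i=h/2.
\]
Since $e_i(c_i+h)=-h^2/(2\mu)$ and $e_i'(c_i+h)=-h/\mu$, the addition changes these quantities by $h^2/2$, $h$ and $-h/2$, respectively. This restores (b). The invariants of the other blocks are unaffected.

\emph{Step 4: two indistinguishable instances.} If the algorithm never stops, then the claimed number of calls is exceeded for one of the intermediate functions $\phi$. Suppose therefore that it stops after $Z$ calls. Each refinement of a block requires at least $m/4$ new queries in its windows, so there were at most $4Z/m$ refinements. In some state $s$, the average number of refinements per action is thus at most $k=4Z/(mSA)\le16Z/(S^2A)$.

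The final $\phi^\star$ defines a first instance, which satisfies~\eqref{eq:values}. To obtain a second one, subtract $\omega_a^2\,\chi((y-c_i)/\omega_a)/(2M)$ from $\phi^\star$ for every free successor $i$ of every block $(s,a)$, where $\omega_a$ is the final radius of that block. The second derivative remains at least $1/2$, so the result is again the conjugate of an admissible $\phi$. It is also consistent with all answers. In block $(s,a)$, the value $\Gb(1,\zeta)$ increases by at least $\omega_a^2/(32M)$. By Proposition~\ref{prop:dual}(i), the second instance satisfies $F(\bm{b},\beta)\ge\kappa+A(\beta^\circ+\gamma-\beta)$ in state $s$, where
\[
\gamma=\frac1A\sum_a\frac{\omega_a^2}{32M}\ge\frac{\omega_0^2\,\theta^{2k}}{32M}
\]
by Jensen's inequality. Its Bellman operator $\fJ'$ therefore has $[\fJ'(\bm{0})]_s\ge\beta^\circ+\gamma$. As $\bm{v}^\star$ in~\eqref{eq:values} is a multiple of $\mathbf{e}$, the fixed point $\bm{v}'$ of $\fJ'$ satisfies
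\[
\gamma\le\lVert\fJ'(\bm{v}^\star)-\bm{v}^\star\rVert_\infty\le2\lVert\bm{v}'-\bm{v}^\star\rVert_\infty.
\]
The algorithm returns the same output on both instances, so either task requires $\gamma\le4\epsilon$. Rearranging gives
\[
Z\ge\frac{S^2A}{32\log(1/\theta)}\,\log\frac{\omega_0^2}{128M\epsilon}.
\]
For separate functions, $\omega_0=1/8$. For a common $\phi$ and $\epsilon\le(S^2A)^{-3}$, we have $\omega_0^2\ge(4S^2A)^{-2}\ge\epsilon^{2/3}/16$. In both cases the last logarithm is at least $\frac16\log(1/\epsilon)$ once $\epsilon$ is below an absolute constant.
\end{pf}

\begin{pf}{Theorem~\ref{thm:exact}}
We compute $J(\bm{b})$ for a fixed state in time $\cO(SA)$. For the $\chi^2$-distance, we first delete all successors with zero nominal probability, since they cannot receive any mass.

\emph{Step 1: the pieces of a projection.} Fix an action, omit its index, and let $t_0=\min_ib_i$. The \emph{keys} of the action are the components $b_i>t_0$, counted with multiplicity, and the additional key $\infty$. We assign to each key $t$ a breakpoint $\gamma(t)$ and a polynomial $q_t$. Let $\gamma(\infty)=\bm{b}^\top\overline{\bm{p}}$ and $q_\infty=0$. For finite $t>t_0$, write $N_j=\sum_{i:\,b_i\le t}\pb_ib_i^j$ for $j=0,1,2$. For the variation distance, set
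\[
\gamma(t)=t_0+\sum_{i:\,b_i<t}\pb_i(b_i-t_0),\qquad q_t(\beta)=2(1-N_0)+2\,\frac{t_0+N_1-t_0N_0-\beta}{t-t_0}.
\]
For the $\chi^2$-distance, set $\nu=N_1/N_0$, $V=N_2-N_1^2/N_0$ and
\[
\gamma(t)=\nu-\frac{V}{N_0(t-\nu)},\qquad q_t(\beta)=\frac1{N_0}-1+\frac{(\nu-\beta)^2}{V},
\]
where $V>0$ and $t>\nu$ for every finite key. We claim that $\gamma$ is non-decreasing, that it equals $t_0$ at the smallest key, and that
\begin{equation}\label{eq:pieces}
\fP(\bm{b},\beta)=q_t(\beta)\quad\text{for }\beta\ge t_0,\text{ where $t$ is the largest key with }\gamma(t)\le\beta.
\end{equation}
For the variation distance, moving a mass $\xi$ costs $2\xi$. The value $\bm{b}^\top\bm{p}$ drops most if the mass is taken from the largest components of $\bm{b}$ and placed on a smallest one. It reaches $\gamma(t)$ when all components $b_i\ge t$ have been emptied, and $q_t$ is the cost while the components $b_i=t$ are being emptied.

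For the $\chi^2$-distance and a real number $t>t_0$, consider $p_i=\pb_i[t-b_i]_+/Y$ with $Y=N_0(t-\nu)$. This distribution satisfies $\bm{b}^\top\bm{p}=\gamma(t)$. It solves the projection problem for $\beta=\gamma(t)$, as it satisfies the Karush-Kuhn-Tucker conditions with the multipliers $\alpha=2/Y$ and $\zeta=2t/Y-2$. Its cost is $1/N_0-1+V/Y^2$, which equals $q_t(\gamma(t))$ whenever $V>0$. The distribution depends continuously on $t$, and the sums $N_j$ are constant between consecutive keys. Hence $\gamma(t)$ increases continuously from $t_0$, its value at the smallest key, towards $\bm{b}^\top\overline{\bm{p}}$. This proves the claim.

\emph{Step 2: splitting a list.} Consider an unsorted list of all keys of one action that lie in some interval. Suppose that we know the sums of $\pb_ib_i^j$, $j=0,1,2$, over all components below this interval. For a given $\beta$, we can identify the listed keys with $\gamma(t)\le\beta$ in time linear in the length of the list. We select the median key $t$ in linear time \cite{B73} and compute $\gamma(t)$ by scanning the list. By monotonicity, this settles at least half of the keys, and we recurse on the others with updated sums. The procedure also yields the sums and the polynomial of the largest listed key with $\gamma(t)\le\beta$, if there is one. The keys with $\gamma(t)<\beta$ are found in the same way.

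\emph{Step 3: the search.} Let $\underline{\beta}=\max_a\min_ib_{ai}$ and $\overline{\beta}=\max_{a,i}b_{ai}$. By Step~2, we can evaluate $F(\bm{b},\underline{\beta})$ in time $\cO(SA)$. If it is at most $\kappa$, then $J(\bm{b})=\underline{\beta}$, since $F(\bm{b},\cdot)$ is infinite below $\underline{\beta}$. Otherwise, we shrink the interval while maintaining $F(\bm{b},\underline{\beta})>\kappa\ge F(\bm{b},\overline{\beta})$. For each action, we store the list of keys with $\underline{\beta}<\gamma(t)<\overline{\beta}$, as well as the sums and the polynomial of the largest key with $\gamma(t)\le\underline{\beta}$. Once a list is empty, \eqref{eq:pieces} shows that the stored polynomial describes the projection on all of $[\underline{\beta},\overline{\beta})$. We then add it to a single aggregate polynomial and discard the action.

Suppose that the lists contain $n\ge1$ keys in total. We compute the breakpoint of the median key of each list. Let $\beta$ be a weighted median of these breakpoints, where the weights are the lengths of the lists; it can be found by repeated selection in linear time. Using Step~2 and the aggregate polynomial, we evaluate $F(\bm{b},\beta)$, replace $\underline{\beta}$ or $\overline{\beta}$ with $\beta$, and update the stored data. All of this takes time $\cO(n)$. Whichever endpoint is replaced, lists of total length at least $n/2$ lose at least half of their keys. Thus $n$ falls to at most $3n/4$, and all rounds together take time $\cO(SA)$.

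At the end, $F(\bm{b},\cdot)$ equals a known polynomial of degree at most two on $[\underline{\beta},\overline{\beta})$, and by continuity also at $\overline{\beta}$. As $F(\bm{b},\cdot)$ is convex and vanishes for large $\beta$, it is strictly decreasing wherever it is positive and finite. Hence $J(\bm{b})$ is the unique point of $[\underline{\beta},\overline{\beta}]$ at which this polynomial equals $\kappa$.
\end{pf}

\end{document}
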